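# Self-dual and self-Petrie-dual regular maps of given valency on all large alternating groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser, Jeans and Širáň proved that every odd $k\ge5$ is the valency of a self-dual and self-Petrie-dual regular map. We prove that for every $k\ge 6$, all but finitely many alternating groups are automorphism groups of such maps of valency $k$. For even $k$ the same holds for symmetric groups. Both ranges of $k$ are best possible. We also show that valency, face length and Petrie length can be any three integers at least $5$, with all the self-dualities these numbers allow. Finally, we answer the question of Fraser, Jeans and Širáň about the groups $\mathrm{PSL}(2,p)$.

## 1. Introduction

A regular map is described by a finite group, its automorphism group, generated by involutions $a,b,z$ such that $c=ab$ is also an involution. The orders of $bz$, $az$, $cz$ are the *valency*, *face length* and *Petrie length*. Duality and Petrie duality generate six operations, which permute $a,b,c$ and fix $z$. The map is invariant under an operation if this permutation extends to a group automorphism. A *trinity map* is a regular map invariant under all six operations.

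**Previous results.** Richter, Širáň and Wang [RSW] constructed trinity maps for infinitely many valencies. Archdeacon, Conder and Širáň [ACS] did so for every even valency, and Jones [J] gave further examples. Fraser, Jeans and Širáň [FJS], using [EHJ], constructed one for every odd valency $k\ge5$. Their group is $\mathrm{PSL}(2,p)$ when $k$ is prime or small, and is otherwise an extension of an abelian group by such a group. They also report Conder's examples on $J_2$ and $J_3$, of valencies $7$ and $17$. They leave open whether $\mathrm{PSL}(2,p)$ can be used for every odd $k$. I know of no later strengthening of their theorem, and in particular of no result giving even one simple group for each valency.

**New results.** The main result is the following.

**Theorem A.** *Let $k\ge6$. For every sufficiently large $n$ there is a trinity map of valency $k$ with automorphism group $A_n$. If $k$ is even, there is also one with automorphism group $S_n$.*

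Neither condition on $k$ can be relaxed. The group of a trinity map of valency $k$ is a quotient of Coxeter's group $G^{k,k,k}$, which is finite for $k\le5$ [Cox]. For odd $k$ the elements $a,b,ab,z$ are conjugate, so the group is perfect and cannot be $S_n$.

The main theorem of [FJS] is the odd diagonal case of the next result, whose proof is short and independent of [FJS].

**Theorem B.** *For all $k,l,m\ge5$ there is a finite regular map with valency $k$, face length $l$ and Petrie length $m$ that is invariant under each of the six operations that preserves the triple $(k,l,m)$.*

The question left in [FJS] follows quickly from the primitive divisor theorem.

**Theorem C.** *For every odd $k\ge5$ there is a prime $p$ such that $\mathrm{PSL}(2,p)$ is the automorphism group of a trinity map of valency $k$.*

Theorem A is an analogue of the theorems of Conder [Co] and Everitt [Ev] for Fuchsian groups, and of [CMT] for a Kleinian group. The idea of joining permutation representations along "handles" is Higman's and is used in those papers. The cyclic cover in Section 3 is a voltage construction in the spirit of [ACS]. The single case $k=6$ concerns the Coxeter group $[3,3,6]$ and may overlap with [CM]. We do not address the stronger problem of invariance under all hole operators in odd valency.

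## 2. Wires and necklaces

Let $V=\{1,a,b,c\}$ be a Klein four-group and $\Sigma=\operatorname{Aut}V\cong S_3$, so that $V\rtimes\Sigma\cong S_4$. Let $\tau\in\Sigma$ exchange $b$ and $c$. Put
$$E=\langle\, V\rtimes\Sigma,\ z \mid z^2=1,\ [z,\Sigma]=1\,\rangle,\qquad G=\langle V,z\rangle .$$
Then $E=G\rtimes\Sigma$. Words and Schreier graphs refer to the generators $V\cup\Sigma\cup\{z\}$. An $E$-set has *period $k$* if $(az)^k$, and hence $(bz)^k$ and $(cz)^k$, act trivially.

For Theorem A it suffices to find an $E$-set of size $n$ on which $az$ has order $k$ and $G$ induces $A_n$ (or $S_n$). Conjugation by $\Sigma$ then supplies the six automorphisms.

### Labels

For $v\in\{a,b,c\}$, a *$v$-line* is an orbit of $D_v=\langle v,z\rangle$. A finite line is a cycle or a path. On a path with $L$ points, $vz$ acts as an $L$-cycle.

A point $\omega$ of such a path has *$v$-label* $(\lambda,L)$, where $\lambda$ counts the points $\omega,v\omega,zv\omega,\dots$ until the next generator fixes the current point. The label determines the stabilizer of $\omega$ in $D_v$, and conversely. Labels obey two rules:

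* **(L1)** $z\omega=\omega$ if and only if $\lambda=L$. Otherwise $z\omega$ has label $(L-\lambda,L)$.
* **(L2)** $v\omega=\omega$ if and only if $\lambda=1$. Otherwise $v\omega$ has label $(L+2-\lambda,L)$.

Conversely, if pairs with $1\le\lambda\le L$ are assigned to the points of a line and obey these rules, then the line is a path and the pairs are its labels. Indeed, $zv$ lowers $\lambda$ by $2$ until an end is reached.

### Necklaces

A *handle* is a point $\omega$ whose three lines are paths and whose stabilizer in $\Sigma\times\langle z\rangle$ is trivial. Its *type* is its triple of labels. To *cut* it is to delete the six $z$-edges $\{\sigma\omega,z\sigma\omega\}$, $\sigma\in\Sigma$. A *wire* is a finite $E$-set with a chosen handle whose Schreier graph is connected after this handle is cut.

Let $(\Omega_i,\omega_i)$, $i\in\mathbb Z_m$, be wires of the same type. Their *necklace* $\Omega_1\cdots\Omega_m$ is the disjoint union, with $z$ redefined to exchange $\sigma\omega_i$ with the old $z\sigma\omega_{i+1}$ for all $i$ and $\sigma$. These new edges form the *junctions*. We orient them away from $\sigma\omega_i$.

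**Lemma 1.** *The necklace is a wire of the same type, with any $\omega_i$ as handle. Lines that are cycles are unchanged, and all labels are unchanged. In particular, the order of $az$ is the least common multiple of its orders on the $\Omega_i$. The numbers of transpositions of $z$ add.*

*Proof.* The new $z$ is an involution commuting with $\Sigma$. The labels of $\sigma\omega_i$ do not depend on $i$, so the old labels still obey (L1) and (L2). The other assertions follow at once. ∎

For a wire $(P,p)$, let $\tilde P=P\times\mathbb Z$ be the two-way infinite necklace of copies of $P$. It is a transitive $E$-set, and the action commutes with translations of $\mathbb Z$. So the stabilizer $J_x$ of $(x,i)$ does not depend on $i$. It is the kernel of a homomorphism from the stabilizer $E_x$ to $\mathbb Z$.

Let $F$ be another wire of the same type. In $P^NF$, write the points of the copies of $P$ as $(x,i)$ with $1\le i\le N$. Give $(x,i)$ *depth* $\min(i,N+1-i)$, and give the points of $F$ depth $0$. A word shorter than the depth of a point acts on that point as it does in $\tilde P$. In the next two lemmas, $P$ and $F$ are fixed and constants do not depend on $N$.

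**Lemma 2.** *If $N$ is large and $E$ is primitive on $P^NF$, then $E$ induces at least the alternating group.*

*Proof.* The group induced on $\tilde P$ lies in $\mathbb Z\wr\operatorname{Sym}(P)$. It has an abelian normal subgroup of index at most $|P|!$ with at most $|P|$ generators, so it is finitely presented. Each of its defining relators moves a bounded number of points of $P^NF$.

By Jordan's theorem [DM, Theorem 3.3D], a primitive group with a nonidentity element of bounded support either has bounded degree or contains the alternating group. So we may assume that all the relators act trivially.

For large $N$ the abelian subgroup then has nontrivial image. By primitivity this image is regular and elementary abelian. Thus $n=|P^NF|=q^e$ with $q$ prime and $e\le|P|$. Every nonidentity element fixes at most $n/q\le n^{1-1/|P|}<N$ points.

However, $a$ or $z$ fixes an end of the $a$-line through $p$, and so fixes at least $N$ points. It therefore acts trivially. The induced group then has order at most $24$, which is impossible for large $N$. ∎

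Call a wire $P$ a *base* if

* **(B1)** $E$ induces at least $\operatorname{Alt}(P)$, and
* **(B2)** $G$ is transitive on $\tilde P$ and is generated by finitely many elements, each fixing a point of $\tilde P$.

**Lemma 3.** *If $P$ is a base and $N$ is large, then $\Omega=P^NF$ is primitive or admits an $E$-map to $P$.*

*Proof.* By (B2), each $\sigma\in\Sigma$ agrees at $(p,i)\in\tilde P$ with a fixed element of $G$. The same holds at a deep point of $\Omega$, so $G$ is transitive on $\Omega$. Let $\sim$ be an invariant equivalence relation that is neither equality nor universal.

*Step 1. There is a constant $C$ such that, if $(x,i)\sim(y,j)$ and both points have depth at least $C$, then $x=y$.*

The group $J_y$ contains $[E_y,E_y]$, so it is transitive on $P\setminus\{y\}$ by (B1); note that $|P|\ge12$. Suppose $x\ne y$. Applying words of bounded length from $J_y$, we see that the class of $(y,j)$ contains a point over every point of $P$, of depth at least $C$ minus a constant. For large $C$, each generator in (B2) fixes one of these points. The class is then $G$-invariant, a contradiction.

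*Step 2. Every class contains a point of depth greater than $C$.*

Let $\Omega_{\le s}$ be the set of points of depth at most $s$. For fixed $s$ it has bounded diameter. Suppose some class lies in $\Omega_{\le C}$. Choose $g\in E$ with $g(p,i)=(p,i+1)$ in $\tilde P$, and an integer $C_1>C+|g|$. Every class meeting $\Omega_{\le C_1}$ is the image of the given class under a word of bounded length. So every such class lies in $\Omega_{\le C_2}$, for some constant $C_2$.

For large $N$, the class of $(p,\lfloor N/2\rfloor)$ therefore avoids $\Omega_{\le C_1}$. By Step 1 it contains two points $(p,i)\sim(p,i+t)$ with $1\le t\le N/2$. Applying $g^{\pm1}$ repeatedly gives this relation for every $i$ for which both depths are at least $C_1$. Hence the class of $(p,C_1)$ contains some $(p,i)$ with $N/4\le i\le 3N/4$. This is impossible once $N>4C_2$.

*Step 3.* Send $\omega$ to $x$ if $\omega\sim(x,i)$ for some $(x,i)$ of depth at least $C$. This is unambiguous by Step 1. By Step 2 it is defined everywhere and commutes with each generator. ∎

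## 3. Proof of Theorem A

Every $k\ge6$ has a divisor in the set
$$\mathcal D=\{6,8,9,10,15,25\}\cup\{\text{primes}\ge7\}.$$
The following proposition is proved in Section 4.

**Proposition 4.** *For each $d\in\mathcal D$ there are wires $P,Q$ of the same type and of period $d$ such that:*

1. *$P$ is a base and $|Q|<|P|$;*
2. *on both $P$ and $Q$, the group $\Sigma$ acts freely and $z$ is an even permutation;*
3. *$az$ has order $d$ on $P$, and some $a$-line of $P$ has trivial setwise stabilizer in $\Sigma$.*

Fix $d\in\mathcal D$ dividing $k$, and such $P,Q$. Put $M=|P|$ and $j=M+|Q|$. Both numbers are even. We construct wires $Y$, $R$ and $R'$ that adjust the degree, the valency and the parity, respectively.

Take $\Omega=P^NQ$ with $N$ large and $N\equiv1\pmod{j!}$. Since $M\nmid|\Omega|$, there is no $E$-map $\Omega\to P$. By Lemmas 3 and 2, $E$ induces at least $\operatorname{Alt}(\Omega)$.

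**The set $Y$.** Let $Y$ be the transitive $E$-set of $j$-element subsets of $\Omega$. It has period $d$. We use the elementary fact that
$$x\equiv y \pmod{m\cdot j!}\quad\Longrightarrow\quad \binom xj\equiv\binom yj\pmod m. \tag{1}$$
Since $|\Omega|=j+(N-1)M$, it gives
$$|Y|\equiv1\pmod M. \tag{2}$$
Moreover $z$ is even on $Y$, because it acts through the perfect group $\operatorname{Alt}(\Omega)$.

Choose indices $i_1,\dots,i_j,i'_1,\dots,i'_j$ whose depths and mutual distances all exceed $4d$. Choose $x_1,\dots,x_j\in P$ so that every point of $P$ occurs. Put
$$T=\{(p,i_s):1\le s\le j\},\qquad T'=\{(x_s,i'_s):1\le s\le j\}.$$
An element of $\Sigma D_v$ changes these indices by at most $d$. So if it stabilizes $T$ or $T'$, it fixes that set pointwise. In particular, $T$ is a handle of $Y$ of the same type as $p$.

Suppose that $\sigma g$ stabilizes $T'$, with $\sigma\in\Sigma$ and $g\in D_a$. Then $\sigma g$ acts trivially on $P$, so $\sigma$ preserves every $a$-line of $P$. Part 3 of Proposition 4 gives
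$$\sigma=1,\qquad g\in\langle(az)^d\rangle. \tag{3}$$

**The set $R$.** Let $R=Y\times\mathbb Z_{k/d}$. The generators act on the first coordinate only, with the exceptions
$$z(\sigma T',i)=(z\sigma T',i+1),\qquad z(z\sigma T',i)=(\sigma T',i-1)\qquad(\sigma\in\Sigma).$$
The twelve subsets involved are distinct by (3), so this is an $E$-set. Each $(vz)^d$ translates every fibre, so $R$ has period $k$.

By (3), the $az$-cycle through $T'$ has length $d$ and meets the twelve subsets only in $T'$. The cycle through $(T',0)$ therefore has length $k$ and contains a whole fibre. So $R$ is transitive and $az$ has order exactly $k$ on it.

The lines through $T$ avoid the twelve subsets, so $(T,0)$ is a handle of the same type as $p$. The involution $z$ has $k/d$ times as many transpositions on $R$ as on $Y$, so it is even.

**The set $R'$, for even $k$.** Call a member of $Y$ *special* if $z$ fixes it setwise but not pointwise. Let $f_P,f_Q$ be the numbers of fixed points of $z$ on $P,Q$. Then $f_P$ is even and $f_P+f_Q<j$. By (1), the number $\binom{Nf_P+f_Q}{j}$ of pointwise fixed subsets is even. Since $|Y|$ is odd, the number of special subsets is odd.

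Let $R'=Y\times\mathbb Z_2$, where $z$ changes the second coordinate exactly over the special subsets, and the other generators never change it. This is a transitive $E$-set on which $z$ is odd. The lines through $T$ contain no special subset, so $(T,0)$ is again a handle of the same type.

We check that $R'$ has period $k$. This could fail only over a $v$-path of length $L$ with exactly one special end and with $k/L$ odd. In that case $L$ is even and $d/L$ is odd, so $(vz)^{d/2}$ exchanges the two ends. But $(vz)^{d/2}$ commutes with $z$ on $\Omega$, and hence preserves the set of special subsets. This is a contradiction.

**These three sets are wires.** Choose a word $w$ whose walk from $(p,i_1)$ in $\Omega$ starts with $z$, goes once around the necklace and returns, never crossing a junction backwards. In $Y$, some power of $w$ gives a closed walk from $T$ that starts with the edge $T\to zT$.

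This walk never uses an edge $z\sigma T\to\sigma T$, for at that moment the walk of $(p,i_1)$ would cross a junction backwards. So it joins $zT$ to $\Sigma T$ without using a cut edge, and $Y$ is a wire. The same argument applies to $(T,0)$ in $R$ and in $R'$.

**Conclusion.** For $0\le i<M$, consider the necklaces $P^{N'}RY^i$. For even $k$, consider also $P^{N'}RR'Y^i$. By (2), the sizes in each family include all sufficiently large integers $n$, with $N'$ as large as we wish. By Lemma 1, $az$ has order $k$ on each of them.

Since $j$ is even, $\tau$ fixes a point of $Y$, hence of $R$, and hence of each necklace. It fixes no point of $P$. So none of these necklaces maps to $P$.

By Lemmas 3 and 2, for large $N'$ the group $E$ induces at least $A_n$. So does its normal subgroup $G$ of index $6$. The group $V\le[S_4,S_4]$ acts by even permutations, while $z$ is even in the first family and odd in the second. Thus $G$ induces $A_n$ in the first family and $S_n$ in the second. ∎

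## 4. Proof of Proposition 4

### 4.1 Diagrams

A *node* is one of the following graphs:

* the complete graph $K_4$;
* the graph $S$, with two vertices joined by two edges and one semi-edge at each vertex;
* a *leaf*, with one vertex and three semi-edges.

The vertices are called *ports*. Each port has three edge-ends, called *slots*. A node has six colourings by $a,b,c$ in which each port sees all three colours. The three colour classes are the same for all six colourings, and we call them *directions*.

A *diagram* is a finite set of nodes in which some ports are *glued* in pairs by bijections of their slots. The remaining ports are *closed*. A diagram defines an $E$-set whose points are the pairs (port, colouring of its node):

* $\Sigma$ permutes the colours;
* $v\in\{a,b,c\}$ moves along the edge coloured $v$, and fixes the point if this is a semi-edge;
* $z$ crosses the gluing, carrying the colours with it, and fixes the points at closed ports.

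Here $\Sigma$ acts freely. Each gluing contributes six transpositions to $z$, so $z$ is even.

Edges and gluings link the slots into paths and cycles, called *strands*. The slots of a path strand with $L$ slots have labels as in Section 2, and these pull back to the labels of the lines above the strand. We usually record only $\lambda$. The rules become:

> A closed slot has label $L$, and a semi-edge has label $1$. Labels across a gluing add to $L$. Labels at the two ends of an edge add to $L+2$.

A glued port whose three strands are paths gives a handle. It gives a wire if the diagram is connected without that gluing. Necklaces of such diagrams are again diagrams.

Transporting the directions around closed walks gives a *monodromy group* contained in $S_3$. For a connected diagram, $G$ is transitive exactly when this group is $S_3$.

We use two *gadgets*. Each is a $K_4$ with entry port $1$, exit port $4$, and a *loop* gluing port $2$ to port $3$. Write $ij$ for the slot at $i$ pointing to $j$.

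| Gadget | Loop | Strands |
|---|---|---|
| $X$ | $21\leftrightarrow34,\ 23\leftrightarrow31,\ 24\leftrightarrow32$ | $(14,41)$; $(12,21,34,43)$; $(13,31,23,32,24,42)$ |
| $W$ | $21\leftrightarrow34,\ 24\leftrightarrow31,\ 23\leftrightarrow32$ | $(14,41)$; $(12,21,34,43)$; $(13,31,24,42)$; the cycle $(23,32)$ |

Each through-strand leaves in the direction in which it entered. The monodromy of the loop of $X$ is the transposition fixing the direction of its four-slot strand. The loop of $W$ preserves colours, so $vz$ acts trivially on the $v$-lines above its cycle.

We describe a chain of gadgets and nodes by its *states*. A state is the triple of labels at the current exit, that is, the lengths of the three strands so far.

* $X$ adds a permutation of $(2,4,6)$.
* $W$ adds a permutation of $(2,4,4)$.
* $S$ adds $2$ to two entries. It ends the third strand after one more slot and resets that entry to $1$.

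The starting state $(0,0,0)$ means that the first entry port is closed.

For each $d\in\mathcal D$ we shall give diagrams $Q,F$ that are wires of the same type, on which $az$ has order $d$. We shall prove that for all $N\ge3$:

* **(M)** the monodromy of $Q^NF$ is $S_3$, even after cutting the junction from the last $Q$ to $F$;
* **(P)** $Q^NF$ is primitive.

### 4.2 The diagrams for odd $d$

An *initial gadget* is an $X$ realizing $(0,0,0)\to(2,4,6)$. Its port $3$ has labels $2,4,d-2$ in all the diagrams below. Unless stated otherwise, the handle is at this port of the first gadget. A junction between two such gadgets fixes direction $2$ and exchanges directions $1$ and $3$.

From the state $(4i-2,4i,4i+2)$, an $X$ leads to a permutation of $(4i+2,4i+4,4i+6)$ in two ways. An *ordinary step* adds $(6,2,4)$, and an *exceptional step* adds $(4,6,2)$.

Let $H_t$ be an initial gadget followed by $t-1$ ordinary steps, the state being reordered after each step. For $t\ge2$, let $H'_t$ be the same chain with the first of these steps made exceptional.

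**The diagram $Q$.**

* If $d=4t+1$, take $H_{t-1}$, then an $X$ leading to $(4t,4t,4t)$, then a leaf.
* If $d=4t+3$, take $H_t$, then three nodes $S$, giving the states
$$(d-5,d-3,d-1)\to(d-3,d-1,1)\to(d-1,1,3)\to(1,3,5).$$
Glue the last exit to the exit of a second $H_t$ so that labels add to $d$.

All strands of $Q$ have length $d$.

**The diagram $F$ for $d\ge11$.** In $Q$, replace the first chain $H_s$ by $H'_s$. This is possible because $s\ge2$.

The loop of the second gadget of $Q$ fixes direction $3$. Seen from an adjacent copy of $Q$, it fixes direction $1$. We obtain two different transpositions, which proves (M).

**The diagram $F$ for $d=9$.** Take
$$(0,0,0)\xrightarrow{X}(2,4,6)\xrightarrow{S}(1,6,8)\xrightarrow{S}(3,8,1)\xrightarrow{S}(5,1,3)\xrightarrow{X}(9,3,9),$$
with the last exit closed. The strands have lengths $3$ and $9$, and those through the handle have length $9$.

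The last loop of $F$ fixes direction $1$, and the second loop of $Q$ fixes direction $2$. This proves (M).

**The diagram $F$ for $d=7$.** Take a $K_4$ with ports $0,1,2,3$, where port $0$ is closed and the slots $10,20,30$ have label $2$. Label the other slots in one of two ways:

| Node | $(12,21)$ | $(23,32)$ | $(31,13)$ | Labels at ports $1,2,3$ |
|---|---|---|---|---|
| $B_1$ | $(4,5)$ | $(4,5)$ | $(4,5)$ | $\{2,4,5\}$ at each |
| $B_2$ | $(4,5)$ | $(3,6)$ | $(3,6)$ | $\{2,4,6\},\ \{2,3,5\},\ \{2,3,6\}$ |

All gluings will match labels adding to $7$. A *unit* consists of two copies of $B_2$. Their ports $1$ are joined through three nodes $S$, as in $Q$. Their ports $3$ are joined through one node $S$, with $(2,3,6)\to(4,5,1)$.

Form $F$ from two copies of $B_1$ joined in parallel by three units, using the ports $2$ of the nodes $B_2$. The label rules hold, so all strands have length $7$. The handle is at a port of the first $B_1$.

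Consider a closed walk through the two nodes $B_1$ and the two units not attached at the handle. Passing between two glued ports of $B_1$ permutes the labels $2,4,5$ cyclically, and the reverse passage gives the inverse permutation. So exchanging the attachments of these two units at the second $B_1$ changes the monodromy of the walk by a $3$-cycle.

For at least one of the two choices, this monodromy lies outside the group of order two given by the last loop of the following copy of $Q$. Make that choice. Then (M) holds.

### 4.3 Primitivity for odd $d$

Let $\sim$ be an invariant equivalence relation on $Q^NF$ that is not universal. By (M), no class is $G$-invariant. We first show that equivalent points have the same labels.

On a line of odd length $L$, the label $\lambda$ is a bijection to $\mathbb Z_L$. In this coordinate $z$ acts as $\lambda\mapsto-\lambda$, and $vz$ acts as $\lambda\mapsto\lambda+2$. So $\sim$ restricts to congruence modulo a divisor of $L$. By $\Sigma$-invariance this *modulus* depends only on the strand.

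Call a gluing *collapsed* if $\omega\sim z\omega$ at its points. For each of its slots, this is equivalent to the modulus dividing the label.

A gluing with two labels prime to $d$ at one of its ports cannot be collapsed. Otherwise a class would be invariant under $z$ and two of $a,b,c$, and hence under $G$. For prime $d$ this shows that no gluing is collapsed.

Now let $d\in\{9,15,25\}$. Every strand has an end at a closed port, and so passes through the exit of an initial gadget, with labels $2,4,6$. (For $d=9$, read the last gadget of $F$ backwards.) That gluing is not collapsed, so no strand has modulus $1$.

On the other hand, any collapsed gluing would force a modulus $1$:

* every junction has a label $2$;
* at every loop, the slots $31$ and $32$ lie on one strand and their labels differ by $2$;
* every other gluing has a label prime to $d$, as the listed states show (among $4i-2,4i,4i+2$, at most one is divisible by $3$ and at most one by $5$).

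So in all cases no gluing is collapsed. A strand of modulus $m<L$ would have a collapsed gluing at its slot with label $m$. Hence the quotient map is injective on every line, and so preserves labels. It follows that if $\omega\sim\omega'$, then $g\omega$ and $g\omega'$ have the same labels for every $g\in E$.

It remains to find a port with three distinct labels that is singled out by the labels around it. Its points then form singleton classes, so $\sim$ is equality.

* **$d\ge11$.** The ports labelled $\{2,4,6\}$ in nodes with a closed port are the exits of initial gadgets. From such a port, cross the gluing at label $4$ and follow the next edge. In an ordinary step we reach the exit, where all labels are even. In the unique exceptional step we reach port $3$, which has an odd label.
* **$d=9$.** Only two nodes have a closed port and meet a strand of length $3$. Each has one port labelled $\{2,4,7\}$. Only one of these ports, the handle of $F$, is glued to a node that meets no strand of length $3$.
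* **$d=7$.** The nodes $B_1$ are recognized by their labels. The handle of $F$ is their only port glued to a node that has a port labelled $\{2,4,5\}$.

This proves (P).

### 4.4 The diagrams for $d=6,8,10$

Let $U_i$ be a $K_4$ with $i$ ports available for gluing and the others closed. A slot of an available port is *short* if its edge leads to a closed port, and *long* otherwise. Use the same terms for the exit of a $W$ with closed entry. Like a port of $U_3$, this exit has one short slot and two long slots.

**$d=6$.** Start with a connected graph with vertex degrees $1$ and $3$. Replace each vertex of degree $3$ by $U_3$, each vertex of degree $1$ by a $W$ with closed entry, and each edge by $U_2$. Always glue short slots to long slots. Every path strand then has length $6$, except for those of length $2$ between the closed ports of a $U_2$.

For $Q$, use two adjacent vertices with a loop at each. For $F$, use a vertex $u$ adjacent to one vertex of degree $1$ and to two vertices with loops. In each diagram, put the handle at a $U_3$-port on one of the two graph loops. Its labels are $2,4,4$.

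The monodromy around the other graph loop is nontrivial, because the short slots at different ports of $U_3$ have different directions. Exchanging two long slots in one gluing changes its parity. Choose it to be a transposition in $Q$ and a $3$-cycle in $F$. Then (M) holds.

**$d=8$.** Use the diagrams for $d=6$, and glue a leaf to every closed port. The path strands now have lengths $8$ and $4$, and (M) still holds.

**$d=10$.** Let $H$ be $U_1$ followed by an $X$, with states $(2,2,2)\to(4,6,8)$. Let $Q$ be $H$ followed by an $X$ leading to $(10,10,10)$, with closed exit. For $F$, begin with
$$(0,0,0)\xrightarrow{W}(2,4,4)\xrightarrow{X}(8,6,8)\xrightarrow{U_2}(2,8,2),$$
where the two strands of length $8$ enter the short slots of $U_2$. Glue on a $U_3$, matching the label $8$ with a short slot.

At each of the two remaining ports of this $U_3$, the short slot has label $2$ and the continuing strand has label $4$. Give the edge between these two ports the labels $(6,6)$. Glue a copy of $H$ to each of them so that labels add to $10$.

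All path strands of $Q$ and $F$ have length $10$ or $2$. In both diagrams, put the handle at port $3$ of the gadget in one copy of $H$.

The other two gadgets $X$ of $F$ give transpositions. Exchanging the two slots of label $8$ in the gluing that enters $U_2$ changes the first of these transpositions, as seen from $U_3$. So we can make the two different, and (M) holds.

### 4.5 Primitivity for $d=6,8,10$

The necklace $Q^NF$ contains exactly one $W$. Let $\omega$ be a point at its port $2$ for which the edge $23$ is coloured $a$. Then $az\omega=\omega$. The only points whose $a$-lines are not paths are
$$\omega,\quad z\omega,\quad \tau\omega,\quad z\tau\omega .$$
Suppose there is a nontrivial block system, and let $\Delta$ be the block containing $\omega$. It is $az$-invariant.

Suppose first that $z\Delta=\Delta$. Then $a\Delta=\Delta$. The block $b\Delta=c\Delta$ contains a point at the entry of $W$. The $z$-image of that point is either itself or a point fixed by $V$. So $\{\Delta,b\Delta,zb\Delta\}$ is $G$-invariant, and by (M) there are at most three blocks. But $V$ acts trivially on every $S_4$-set of size at most three. Thus $\Delta$ is $G$-invariant, a contradiction.

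Hence $z\Delta\neq\Delta$. The block $\Delta$ then contains no point of an $a$-line that is a path, since $az$ is transitive on such a line. So $\Delta$ consists of $\omega$ and one of $\tau\omega,z\tau\omega$.

Exchanging the two points of each block is an automorphism of the $E$-set. It induces an automorphism of the diagram that preserves $W$ and acts nontrivially on it. This automorphism preserves the edge $23$. It fixes the entry and the exit, because their labels differ. So it exchanges the slots $42$ and $43$.

For $d=6,8$, follow these slots through the next $U_2$. The automorphism must exchange the other two branches at $u$. This is impossible, because one of them contains all the copies of $Q$ and is larger than the other.

For $d=10$, the automorphism fixes the entry of the following $X$ and preserves its loop. So it fixes the slot $14$ of that gadget. But this slot is glued to one of the two exchanged slots, again a contradiction. This proves (P).

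### 4.6 End of the proof

By (P) and Lemma 2, the wire $P=Q^NF$ satisfies (B1) for large $N$. Take as its handle that of the last copy of $Q$. By (M), $G$ is transitive on $\tilde P$.

For odd $d$, the generators $a,b,z$ fix ends of lines in $\tilde P$. For even $d$, the elements $az,bz,cz$ generate $G$ and fix points in the copies of $W$. So (B2) holds, and part 1 of Proposition 4 follows. Part 2 holds for every diagram.

For part 3, the order of $az$ is $d$ by construction. If $d$ is odd, each $a$-line has exactly one $z$-fixed point, so its stabilizer in the freely acting group $\Sigma$ is trivial. If $d$ is even, use the line $\{\omega,z\omega\}$ of Section 4.5, whose two points lie at different ports. ∎

## 5. Proof of Theorem B

Write $v_1,v_2,v_3$ for $a,b,c$, and let $k_1,k_2,k_3\ge5$. We construct a representation of $G=V*\langle z\rangle$ on $\mathbb C^5$ in which $v_iz$ has order $k_i$.

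Let $s_i$ and $t_i$ be the sum and product of $\cos^2(\pi/k_i)$ and $\cos^2(2\pi/k_i)$. These two numbers are distinct and lie strictly between $0$ and $1$.

We first find a singular complex $3\times3$ matrix $\Theta=(q_{ij})$ whose principal submatrix omitting index $i$ has trace $s_i$ and determinant $t_i$. For $\{i,j,l\}=\{1,2,3\}$, the equations $q_{jj}+q_{ll}=s_i$ determine the diagonal. We then need $q_{jl}q_{lj}=p_i$, where $p_i=q_{jj}q_{ll}-t_i$. Under these conditions,
$$\det\Theta=\kappa+q_{12}q_{23}q_{31}+q_{21}q_{32}q_{13},\qquad \kappa=q_{11}q_{22}q_{33}-\sum_i q_{ii}p_i .$$
If $u^2+\kappa u+p_1p_2p_3$ has a nonzero root $u$, take $q_{12}=q_{23}=1$ and $q_{31}=u$. This determines the remaining entries. Otherwise $\kappa=p_1p_2p_3=0$, and we take $q_{jl}=q_{lj}=\sqrt{p_i}$. In both cases $\det\Theta=0$.

Write $\Theta=gf$, with $g$ of size $3\times2$ and $f$ of size $2\times3$. Then
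$$\Pi=\begin{pmatrix}g\\ I_2\end{pmatrix}\begin{pmatrix}f& I_2-fg\end{pmatrix}$$
is an idempotent of rank $2$ with upper left block $\Theta$. Let $\Pi_i$ be the coordinate projection onto the two coordinates in $\{1,2,3\}\setminus\{i\}$. Put
$$v_i=I-2\Pi_i,\qquad z=I-2\Pi .$$
These are involutions, and $v_1v_2=v_3$.

Let $\gamma=\cos^2(\pi r/k_i)$ with $r\in\{1,2\}$. By the choice of $\Theta$, there is a nonzero $e\in\operatorname{im}\Pi_i$ with $\Pi_i\Pi e=\gamma e$. Since $\gamma\ne0,1$, the vectors $e$ and $\Pi e$ are independent. Their span is invariant under $\Pi_i$ and $\Pi$, and on it
$$\Pi_i=\begin{pmatrix}1&\gamma\\0&0\end{pmatrix},\qquad \Pi=\begin{pmatrix}0&0\\1&1\end{pmatrix}.$$
So on this plane $v_iz$ has determinant $1$ and trace $4\gamma-2=2\cos(2\pi r/k_i)$. Also $v_iz$ fixes the nonzero space $\ker\Pi_i\cap\ker\Pi$ pointwise.

Thus $v_iz$ has the five distinct eigenvalues $1,\zeta^{\pm1},\zeta^{\pm2}$, where $\zeta$ is a primitive $k_i$-th root of unity. Its order is therefore $k_i$.

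Finitely generated linear groups are residually finite [Ma]. So $G$ has a normal subgroup $K$ of finite index such that $V$ and $\langle z\rangle$ embed in $G/K$, and each $v_iz$ has order $k_i$ there. Replace $K$ by the intersection of its images under those elements of $\Sigma$ that preserve $(k_1,k_2,k_3)$. The orders do not change, and these elements of $\Sigma$ now induce automorphisms of $G/K$. ∎

## 6. Proof of Theorem C

We use the criterion of [EHJ] in the form given in [FJS, Proposition 2 and the discussion leading to Corollary 3]. Let $k\ge5$ be odd and let $p\ge5$ be prime. Suppose that $\zeta\in\mathbb F_{p^2}$ has order $k$ and
$$3(\zeta+\zeta^{-1})+2=0 .$$
Then $\mathrm{PSL}(2,p)$ is the automorphism group of a trinity map of valency $k$.

For odd $5\le k\le29$, the table in [FJS, Section 4] gives a prime $p\equiv\pm1\pmod{2k}$ dividing the norm of $3(\xi+\xi^{-1})+2$, where $\xi$ is a primitive complex $k$-th root of unity. Reducing $\xi$ modulo a suitable prime above $p$ gives $\zeta$.

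For $k>30$, put $\alpha=1+\sqrt{-2}$ and $\beta=1-\sqrt{-2}$, and let
$$u_n=\frac{\alpha^n-\beta^n}{\alpha-\beta}.$$
The integers $\alpha+\beta=2$ and $\alpha\beta=3$ are coprime. Also $\alpha/\beta+\beta/\alpha=-2/3$, so $\alpha/\beta$ is not a root of unity. Thus $(u_n)$ is a Lucas sequence.

By the theorem of Bilu, Hanrot and Voutier [BHV], for $k>30$ some prime $p$ divides $u_k$ but does not divide $(\alpha-\beta)^2u_1\cdots u_{k-1}$. We have $p\ne2$ because $(\alpha-\beta)^2=-8$, and $p\ne3$ because $u_n\equiv2^{n-1}\pmod 3$. The image $\zeta$ of $\alpha/\beta$ in $\mathbb F_{p^2}$ therefore has order exactly $k$ and satisfies the required equation. ∎

## References

[ACS] D. Archdeacon, M. Conder, J. Širáň, Trinity symmetry and kaleidoscopic regular maps, *Trans. Amer. Math. Soc.* 366 (2014), 4491–4512.

[BHV] Yu. Bilu, G. Hanrot, P. M. Voutier, Existence of primitive divisors of Lucas and Lehmer numbers, *J. reine angew. Math.* 539 (2001), 75–122.

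[Co] M. Conder, Generators for alternating and symmetric groups, *J. London Math. Soc.* 22 (1980), 75–86.

[CM] M. Conder, G. Martin, Cusps, triangle groups and hyperbolic 3-folds, *J. Austral. Math. Soc. Ser. A* 55 (1993), 149–182.

[CMT] M. Conder, G. Martin, A. Torstensson, Maximal symmetry groups of hyperbolic 3-manifolds, *New Zealand J. Math.* 35 (2006), 37–62.

[Cox] H. S. M. Coxeter, The abstract groups $G^{m,n,p}$, *Trans. Amer. Math. Soc.* 45 (1939), 73–150.

[DM] J. D. Dixon, B. Mortimer, *Permutation Groups*, Springer, 1996.

[EHJ] G. Erskine, K. Hriňáková, O. Jeans, Self-dual, self-Petrie-dual and Möbius regular maps on linear fractional groups, arXiv:1807.11307.

[Ev] B. Everitt, Alternating quotients of Fuchsian groups, *J. Algebra* 223 (2000), 457–476.

[FJS] J. Fraser, O. Jeans, J. Širáň, Regular self-dual and self-Petrie-dual maps of arbitrary valency, arXiv:1807.11692.

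[J] G. A. Jones, Combinatorial categories and permutation groups, arXiv:1309.6119.

[Ma] A. I. Mal'cev, On isomorphic matrix representations of infinite groups, *Mat. Sbornik* 8 (1940), 405–422.

[RSW] R. B. Richter, J. Širáň, Y. Wang, Self-dual and self-Petrie-dual regular maps, *J. Graph Theory* 69 (2012), 152–159.
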